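# Iterated integrals of LePage series and the rough path threshold of harmonizable stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the iterated integrals of a multidimensional harmonizable fractional $\alpha$-stable motion with Hurst index $H$. When $H>1/2-1/(2\alpha)$, we prove that the iterated integrals of all orders of its LePage partial sums converge almost surely, with a modulus of continuity that is uniform in the number of terms. Mollifications and dyadic piecewise linear interpolations lead to the same geometric rough path. When $H\le 1/2-1/(2\alpha)$, the Lévy area of each of these approximations diverges. The threshold lies strictly below the Gaussian one, $1/4$, and it imposes no condition when $\alpha\le1$. Differential equations driven by these processes therefore have canonical solutions, without renormalization, at arbitrarily low regularity.

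**Keywords:** harmonizable stable process; LePage series; modulus of continuity; rough paths; small divisors; Wong–Zakai approximation

## 1. Introduction

Harmonizable stable processes are among the standard heavy-tailed models for rough data. The basic example is the harmonizable fractional stable motion [4, 20],
$$
\Re\int_0^{\infty}\big(e^{it\xi}-1\big)\,\xi^{-H-1/\alpha}\,W_\alpha(d\xi),\qquad t\in\mathbb R, \tag{1}
$$
where $\alpha\in(0,2)$, $H\in(0,1)$ and $W_\alpha$ is a complex isotropic $\alpha$-stable random measure with Lebesgue control measure. Like fractional Brownian motion, it is $H$-self-similar with stationary increments. Its paths are usually studied through LePage series, which write (1) as a sum of sinusoids with random frequencies, amplitudes and phases. In this way Kôno and Maejima [15] obtained the modulus of continuity $|t-s|^H|\log|t-s||^\eta$ for $\eta>1/\alpha+1/2$. Biermé and Lacaux [3] extended this bound to conditionally sub-Gaussian series and made it uniform over the partial sums. The optimal range $\eta>1/\alpha$ is due to Ayache and Boutard [1] for $\alpha<1$, and to Ayache and Xiao [2] for $\alpha\ge1$.

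When $H>1/2$, such a modulus is enough to integrate along the paths and to solve differential equations driven by them. For smaller $H$, Lyons' theory [16] requires the same kind of control for the iterated integrals, up to order $\lfloor1/H\rfloor$. For fractional Brownian motion, Coutin and Qian [8] proved that the iterated integrals of the dyadic interpolations converge if and only if $H>1/4$. The same barrier appears in the theory of Gaussian rough paths and Gaussian Fourier series [9, 10, 11]; see [5] for Weierstrass functions. Below $1/4$, rough paths over fractional Brownian motion still exist [17, 19, 23], but they are not the limits of the usual approximations. There are obstructions to their depending locally on the path [7, 13], and the suitably rescaled mollified equations converge to equations driven by a new noise [12]. For the stable process (1), we know of no earlier construction of the iterated integrals when $H\le1/2$.

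In this paper we solve this problem for all $\alpha$ and $H$. For a process with independent components of the form (1), the threshold is
$$
H_\alpha=\frac12-\frac1{2\alpha}. \tag{2}
$$
If $H>H_\alpha$, the iterated integrals of all orders of the LePage partial sums converge almost surely, and they satisfy a common modulus of continuity. Mollifications and dyadic interpolations have the same limit. If $H\le H_\alpha$, the second order integrals of all three approximations tend to infinity. Note that $H_\alpha<1/4$, that $H_\alpha\to1/4$ as $\alpha\to2$, and that $H_\alpha\le0$ for $\alpha\le1$. Heavy tails thus make pathwise calculus possible in a range where it fails for Gaussian noise.

The value (2) can be guessed as follows. Area is produced by pairs of waves whose frequencies differ by $O(1)$. A unit window of frequencies of order $\Lambda$ carries an amplitude $\Lambda^{-H-1/\alpha}$, and hence an area $\Lambda^{1-2H-2/\alpha}$. Adding $\Lambda$ such heavy-tailed contributions gives $\Lambda^{1-2H-1/\alpha}$, up to logarithms. The difficulty is to show that nothing worse happens at higher orders. Arbitrarily many orders are needed as $H\to0$, the terms of order $k$ contain up to $k-1$ nested small divisors, and some of the divisors vanish identically.

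Our proof has three ingredients. First, we extend the derivative of the path to a flat connection on the upper half-plane. This is similar in spirit to smoothing by the Yang–Mills heat flow [6] and to Unterberger's analytic extension [22]. Second, the terms with identically vanishing divisors cancel by a time reversal symmetry, as in reversible KAM theory [21]. Third, the other terms are bounded by a majorant series that hardly changes when the frequencies are moved slightly. Resampling the frequencies then controls the small divisors of all orders by one induction. The averaging over a single frequency used there is the idea behind Wegner's estimate [24].

Section 2 introduces the series, the rough path notation and two inequalities for trigonometric polynomials. The main results are stated in Section 3. Section 4 presents the flat connection and the estimate of its majorants. Section 5 deals with differential equations and examples. The longer proofs are gathered in the Appendix.

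## 2. Preliminaries

### 2.1. LePage series of harmonizable processes

We allow a more general kernel than in (1).

**Assumption 1.** We have $\alpha\in(0,2)$, $H\in(0,1)$ and $d\ge2$. The function $\psi:(0,\infty)\to[0,\infty)$ is Borel, and $\psi(\xi)\le c_\psi\,\xi^{-H-1/\alpha}$ for some constant $c_\psi$.

We consider a process $X=(X_1,\dots,X_d)$ whose components are independent copies of
$$
\Re\int_0^\infty\big(e^{it\xi}-1\big)\psi(\xi)\,W_\alpha(d\xi). \tag{3}
$$
Let $(T_n)$ be the arrival times of a unit Poisson process. Let $(\xi_n)$ be i.i.d. with a positive density $m$ on $(0,\infty)$, let $(v_n)$ be i.i.d. and uniform on the canonical basis $\{e_1,\dots,e_d\}$, and let $(\theta_n)$ be i.i.d. and uniform on $[0,2\pi)$. The four sequences are independent. We set
$$
a_n=T_n^{-1/\alpha}m(\xi_n)^{-1/\alpha}\psi(\xi_n),\qquad
S_N(t)=\sum_{n=1}^N a_n\big(\cos(\xi_nt+\theta_n)-\cos\theta_n\big)v_n. \tag{4}
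$$
It is known that $S_N$ converges almost surely, uniformly on compact sets, and that the limit has the law of a constant multiple of $X$ (see [3], Sections 4.3 and 5.1, and [20]). From now on $X$ denotes this limit.

The amplitudes of the derivative are $w_n=a_n\xi_n$. The pairs $(\xi_n,w_n)$ with $w_n>0$ form a Poisson process on $(0,\infty)^2$ with intensity
$$
f(\xi)\,d\xi\ \alpha w^{-1-\alpha}\,dw, \tag{5}
$$
where $f(\xi)=(\xi\psi(\xi))^\alpha\le c_\psi^\alpha\,\xi^{\alpha(1-H)-1}$. We call $(T_n,\xi_n,v_n)_{n\ge1}$ the *environment*. We write $\|\cdot\|_{(r)}$ for the $L^r$ norm with respect to the phases $\theta=(\theta_n)$, the environment being fixed.

### 2.2. Iterated integrals

Fix an arbitrary integer $K\ge2$. We work in the tensor algebra $\bigoplus_{k=0}^K(\mathbb C^d)^{\otimes k}$, truncated at level $K$, with the Euclidean norm on each level. For a Lipschitz path $x$ and $0\le s\le t\le1$, let
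$$
\mathbf I(x)_{s,t}=1+\sum_{k=1}^K\ \int_{s<t_1<\dots<t_k<t}dx(t_1)\otimes\dots\otimes dx(t_k).
$$
This is a *multiplicative functional*: a continuous map $(s,t)\mapsto\mathbf x_{s,t}$ with scalar part $1$ such that $\mathbf x_{s,u}\mathbf x_{u,t}=\mathbf x_{s,t}$. We write $\mathbf x_I=\mathbf x_{s,t}$ for $I=[s,t]$, and $g^k$ for the level $k$ of $g$. We set
$$
\mathsf N(g)=\max_{1\le k\le K}\big(k!\,|g^k|\big)^{1/k},\qquad
[\mathbf x]_\beta=\sup_{s<t}\frac{\mathsf N(\mathbf x_{s,t})}{(t-s)^\beta},\qquad
d_\beta(\mathbf x,\mathbf y)=\max_{1\le k\le K}\sup_{s<t}\frac{|\mathbf x^k_{s,t}-\mathbf y^k_{s,t}|}{(t-s)^{k\beta}}.
$$
By the binomial formula, $\mathsf N(gg')\le\mathsf N(g)+\mathsf N(g')$ when $g$ and $g'$ have scalar part $1$. For $K\ge\lfloor1/\beta\rfloor$, a $d_\beta$-limit of functionals $\mathbf I(x)$ is called a *geometric $\beta$-Hölder rough path* [10].

Let $\mathcal D_j$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-j}$. The next lemma is standard.

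**Lemma 2.1.** *Let $\mathbf x,\mathbf y$ be multiplicative functionals, and let $0<\beta'<\beta$, $\eta\ge0$ and $R>0$.*

1. *If $\mathsf N(\mathbf x_I)\le R\,2^{-j\beta}(1+j)^\eta$ for all $j\ge0$ and $I\in\mathcal D_j$, then for all $s<t$,*
$$
\mathsf N(\mathbf x_{s,t})\le C_{\beta,\eta}R\,(t-s)^\beta\big[\log\big(1+(t-s)^{-1}\big)\big]^\eta .
$$
2. *For every $\varepsilon>0$ there are $j$ and $\varepsilon'>0$, not depending on $\mathbf x,\mathbf y$, with the following property. If $[\mathbf x]_\beta,[\mathbf y]_\beta\le R$ and $|\mathbf x_I-\mathbf y_I|\le\varepsilon'$ for all $I\in\mathcal D_j$, then $d_{\beta'}(\mathbf x,\mathbf y)\le\varepsilon$.*

*Proof.* See Appendix A. ∎

### 2.3. Trigonometric polynomials of bounded degree

Let $\mathcal N_k$ be the set of integer sequences $\nu=(\nu_n)_{n\ge1}$ with $\sum|\nu_n|\le k$, and let $\delta_n\in\mathcal N_1$ be the $n$th unit sequence. We write $\|c\|_p=(\sum_\nu|c(\nu)|^p)^{1/p}$, and $*$ for convolution in $\nu$. For $p\in(0,2]$, we put $\bar p=\max(p,1)$ and $\gamma=1-1/\bar p$.

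**Lemma 2.2.** *Let $p\in(0,2]$, and let $c$ and $c'$ be supported in $\mathcal N_k$ and $\mathcal N_{k'}$.*

1. *If $c$ has finite support and $r\ge2$, then $\big\|\sum_\nu c(\nu)e^{i\nu\cdot\theta}\big\|_{(r)}\le r^{k\gamma}\|c\|_{\bar p}$.*
2. *We have $\|c*c'\|_p\le3^{(k+k')/2}\|c\|_p\|c'\|_p$.*

*Proof.* See Appendix A. ∎

## 3. Main results

### 3.1. Modulus of continuity and almost sure convergence

**Theorem 3.1.** *Suppose that Assumption 1 holds and that $H>H_\alpha$. Then the following assertions hold almost surely, for every $K$.*

1. *For every $\eta>\max(1,1/\alpha)$,*
$$
\sup_{N\ge1}\ \sup_{0\le s<t\le1}\ \frac{\mathsf N\big(\mathbf I(S_N)_{s,t}\big)}{(t-s)^H\big[\log(1+(t-s)^{-1})\big]^\eta}<\infty .
$$
2. *There is a multiplicative functional $\mathbf X$ such that $d_\beta(\mathbf I(S_N),\mathbf X)\to0$ for every $\beta<H$.*

*In particular, $\mathbf X$ is a geometric rough path over $X$ of every Hölder order $\beta<H$, and it satisfies the bound of assertion 1.*

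*Proof.* See Appendix C.1. ∎

**Remark 3.1.** At level one, assertion 1 is a bound of the type proved in [3], with a smaller power of the logarithm. For $\alpha\le1$ the range of $\eta$ is optimal, since by [2] the process (1) already fails the bound at level one when $\eta=1/\alpha$. We do not claim that the range is optimal for $\alpha>1$.

### 3.2. Independence of the approximation

Let $\rho$ be a compactly supported probability density of class $C^1$, and set $P_\varepsilon x(t)=\int x(t+\varepsilon u)\rho(u)\,du$. Let $\Pi_Jx$ be the piecewise linear interpolation of $x$ on the grid $2^{-J}\mathbb Z$.

**Theorem 3.2.** *Under the assumptions of Theorem 3.1, for every $K$ and every $\beta<H$,*
$$
\lim_{\varepsilon\to0}d_\beta\big(\mathbf I(P_\varepsilon X),\mathbf X\big)=0
\qquad\text{and}\qquad
\lim_{J\to\infty}d_\beta\big(\mathbf I(\Pi_JX),\mathbf X\big)=0
$$
*in probability.*

*Proof.* See Appendix C.2. ∎

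**Remark 3.2.** It follows that $\mathbf X$ is a measurable function of the path $X$, and that it depends neither on $m$ nor on $\rho$. Moreover, $\mathbf X_{s,t}$ is determined, up to a null set, by the increments of $X$ on $[s,t]$. This follows from the second limit when $s$ and $t$ are dyadic, and by continuity in general.

### 3.3. Sharpness of the threshold

**Theorem 3.3.** *Let $\psi(\xi)=\xi^{-H-1/\alpha}$ with $0<H\le H_\alpha$. Let $x$ stand for $S_N$, $P_\varepsilon X$ or $\Pi_JX$. Then, as $N\to\infty$, $\varepsilon\to0$ or $J\to\infty$ respectively,*
$$
\Big|\int_0^1\big(x_2(t)-x_2(0)\big)\,dx_1(t)\Big|\longrightarrow\infty\quad\text{in probability.}
$$

*Proof.* See Appendix C.3. ∎

Thus, for harmonizable fractional stable motion, each of the three approximations converges as a rough path if and only if $H>1/2-1/(2\alpha)$.

## 4. A flat connection and its majorants

### 4.1. Extension to the half-plane

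Let $U\subset\mathbb N$ be finite, and let $\lambda_n$ be complex numbers with $|\lambda_n|\le1$. Both $U$ and $\lambda$ may depend on the environment. We consider the smooth path
$$
x(t)=\sum_{n\in U}a_n\,\Re\big[\lambda_ne^{i\theta_n}(e^{i\xi_nt}-1)\big]\,v_n. \tag{6}
$$
Put $\omega_\nu=\sum_n\nu_n\xi_n$. For $y\ge0$ and $\nu\in\mathcal N_k$, we define tensors $c_y^k(\nu)\in(\mathbb C^d)^{\otimes k}$ by induction on $k$. At level one,
$$
c^1_y(\delta_n)=\tfrac i2\lambda_nw_ne^{-y\xi_n}v_n,\qquad c_y^1(-\delta_n)=\overline{c^1_y(\delta_n)}\qquad(n\in U), \tag{7}
$$
and the other coefficients vanish. For $k\ge2$,
$$
c^k_y(\nu)=i\sum_{l=1}^{k-1}\ \sum_{\mu+\mu'=\nu}(\operatorname{sgn}\omega_{\mu'}-\operatorname{sgn}\omega_\mu)\int_0^ye^{-(y-z)|\omega_\nu|}\,c^l_z(\mu)\otimes c_z^{k-l}(\mu')\,dz. \tag{8}
$$
All these sums are finite. We then define $A=\sum_{k=1}^KA^k$ and $B=\sum_{k=1}^KB^k$ by
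$$
A^k(t,y)=\sum_\nu c^k_y(\nu)e^{i\nu\cdot\theta+i\omega_\nu t},\qquad
B^k(t,y)=\sum_\nu i\operatorname{sgn}(\omega_\nu)\,c^k_y(\nu)e^{i\nu\cdot\theta+i\omega_\nu t}.
$$

Given $I=[s,t]$, we follow the form $A\,dt+B\,dy$ along the three upper sides of the square with base $I$:
$$
F_I(u)=|I|\times\begin{cases}B(s,\,u|I|),&0<u<1,\\ A(s+(u-1)|I|,\,|I|),&1<u<2,\\ -B(t,\,(3-u)|I|),&2<u<3.\end{cases}
$$
For $F\in L^1(0,3)$ with values in the levels $1,\dots,K$, we set
$$
\mathcal J(F)=1+\sum_{n=1}^K\ \int_{0<u_1<\dots<u_n<3}F(u_1)\cdots F(u_n)\,du .
$$
The map $\mathcal J$ is Lipschitz on bounded subsets of $L^1$, and
$$
\mathsf N(\mathcal J(F))\le C\max_{1\le k\le K}\|F^k\|_{L^1}^{1/k}. \tag{9}
$$

**Proposition 4.1.**

1. *For every interval $I$, we have $\mathbf I(x)_I=\mathcal J(F_I)$.*
2. *For all $k$ and $y$, we have $c^k_y(0)=0$.*

*Proof.* See Appendix B.1. ∎

### 4.2. Majorants and small divisors

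For integers $i\ge j\ge0$, let $\tau_{ij}=\max(2^{-j-1}-2^{-i},0)$. We define nonnegative sequences $M_j^k$ on $\mathcal N_k$, which depend only on $(\xi_n,w_n)_{n\ge1}$. At level one, $M^1_j(\pm\delta_n)=w_ne^{-2^{-j-1}\xi_n}$ and $M_j^1(0)=0$. For $k\ge2$,
$$
Q_i^k=\sum_{l=1}^{k-1}M_i^l*M_i^{k-l},\qquad
M^k_j(\nu)=\mathbf 1_{\nu\ne0}\sum_{i\ge j}2^{1-i}e^{-\tau_{ij}|\omega_\nu|}\,Q^k_i(\nu). \tag{10}
$$
Each $M_j^k(\nu)$ is a power series in the weights $w_n$ with nonnegative coefficients. We write $M^{k,U}_j$ for the sequence obtained by setting $w_n=0$ for $n\notin U$. We write $c^{k,U}_y$ for the coefficients (7)–(8) when the set $U$ has to be shown.

**Lemma 4.2.** *Let $U\subset U'$ be finite, let $\lambda$ be fixed, and let $2^{-j-1}<y\le2^{-j}$. Then*
$$
\big|c_y^{k,U'}(\nu)-c_y^{k,U}(\nu)\big|\le M_j^{k,U'}(\nu)-M_j^{k,U}(\nu).
$$
*In particular, $|c_y^{k,U'}(\nu)|\le M_j^k(\nu)$.*

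*Proof.* See Appendix B.1. ∎

The following proposition is the main estimate of the paper. Its auxiliary index $H'$ is needed only for Theorem 3.2.

**Proposition 4.3.** *Let $0<H'\le H<1$ and $\kappa=\min(1,\alpha(1-H))$. Let $0<q<\alpha<p\le2$ be such that*
$$
\kappa/p>1-2H'. \tag{11}
$$
*Suppose that $(\xi_n,w_n)$ is a Poisson process with intensity (5), where*
$$
f(\xi)\le c_0\big(\xi^{\alpha(1-H)-1}+\xi^{\alpha(1-H')-1}\big). \tag{12}
$$
*Then, for all $k\ge1$ and $j\ge0$,*
$$
\mathbb E\,\|M_j^k\|_p^{q/k}\le C_k\,2^{j(1-kH')q/k}, \tag{13}
$$
*where $C_k$ depends on $f$ only through $c_0$.*

*Proof.* See Appendix B.2. ∎

**Remark 4.1.** We have $\kappa/\alpha=\min(1/\alpha,1-H)$. This exceeds $1-2H$ exactly when $H>H_\alpha$. In that case, (11) holds for all $p$ close enough to $\alpha$ and all $H'$ close enough to $H$. This is the only place where the threshold is used in Theorems 3.1 and 3.2.

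## 5. Applications

### 5.1. Differential equations

Let $V_1,\dots,V_d$ be vector fields on a Euclidean space, bounded together with their derivatives of all orders. For a Lipschitz path $x$, let $Y(x)$ be the solution on $[0,1]$ of
$$
dY=\sum_{i=1}^dV_i(Y)\,dx_i
$$
with a fixed initial value.

**Corollary 5.1.** *Suppose that Assumption 1 holds and that $H>H_\alpha$. There is a process $Y$ with the following properties, for all $\beta<H$ and $\eta>\max(1,1/\alpha)$.*

1. *Almost surely, $Y(S_N)\to Y$ in $\beta$-Hölder norm.*
2. *$Y(P_\varepsilon X)$ and $Y(\Pi_JX)$ converge to $Y$ in probability, in the same norm.*
3. *Almost surely, there is $C<\infty$ such that for all $s\ne t$ in $[0,1]$,*
$$
|Y_t-Y_s|\le C|t-s|^H\big[\log(1+|t-s|^{-1})\big]^\eta .
$$

*Proof.* Take $K=\lfloor1/\beta\rfloor$. We use two facts from [16] and Chapter 10 of [10], valid on any set where $[\mathbf I(x)]_\beta$ is bounded. The map $\mathbf I(x)\mapsto Y(x)$ is uniformly continuous from $d_\beta$ to the $\beta$-Hölder norm, and
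$$
|Y(x)_t-Y(x)_s|\le C\sum_{k=1}^K|\mathbf I(x)^k_{s,t}|+C(t-s)^{(K+1)\beta}.
$$
Since $(K+1)\beta>1$, the three assertions follow from Theorems 3.1 and 3.2. ∎

### 5.2. Examples

**Example 5.1 (Harmonizable fractional stable motion).** For $\alpha\le1$, Corollary 5.1 applies to every $H\in(0,1)$. For $\alpha=3/2$ it applies to $H>1/6$. When $H\le H_\alpha$, Theorem 3.3 shows that the approximate solutions of the system $dY_1=dx_2$, $dY_2=Y_1\,dx_1$ diverge.

**Example 5.2 (Riesz–Bessel stable processes).** As in Example 5.2 of [3], let $\psi(\xi)=\xi^{-2b_1/\alpha}(1+\xi^2)^{-b_2/\alpha}$. Suppose that $b_2\ge0$ and $1/2<b_1+b_2<(1+\alpha)/2$. Then Assumption 1 holds with $H=(2b_1+2b_2-1)/\alpha$. Our results apply as soon as $b_1+b_2>(1+\alpha)/4$.

## Appendix A: Proofs of the preliminary lemmas

*Proof of Lemma 2.1.* An interval $[s,t]$ with dyadic endpoints is a finite union of non-overlapping dyadic intervals of lengths at most $t-s$, with at most two of each length. Assertion 1 follows from the subadditivity of $\mathsf N$ and from continuity.

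For assertion 2, move $s$ and $t$ inwards to the grid $2^{-j}\mathbb Z$. By multiplicativity, this changes $\mathbf x_{s,t}$ and $\mathbf y_{s,t}$ by $O(2^{-j\beta})$; if $[s,t]$ contains no grid point, both are $1+O(2^{-j\beta})$. Between grid points, the two functionals are products of their values on $\mathcal D_j$. Taking $j$ large and then $\varepsilon'$ small thus makes $\sup_{s<t}|\mathbf x_{s,t}-\mathbf y_{s,t}|$ as small as we wish. It remains to interpolate with the bound $|\mathbf x^k_{s,t}-\mathbf y^k_{s,t}|\le2R^k(t-s)^{k\beta}$. ∎

*Proof of Lemma 2.2.* Weissler [25] proved that the Poisson kernel of the circle with parameter $(r-1)^{-1/2}$ is a contraction from $L^2$ to $L^r$. This property tensorizes, so that
$$
\Big\|\sum_\nu c(\nu)e^{i\nu\cdot\theta}\Big\|_{(r)}\le(r-1)^{k/2}\|c\|_2 .
$$
The supremum of the same polynomial is at most $\|c\|_1$. The Riesz–Thorin theorem gives assertion 1.

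For $p\le1$, assertion 2 holds with constant $1$, by subadditivity of $u\mapsto u^p$. For $p=2$, it follows from Parseval's identity, the inequality $\|gg'\|_{(2)}\le\|g\|_{(4)}\|g'\|_{(4)}$, and the above bound with $r=4$. Bilinear interpolation gives the case $1<p<2$. Infinite supports are handled by monotone convergence. ∎

## Appendix B: The flat connection and its majorants

### B.1. Proofs of Proposition 4.1 and Lemma 4.2

*Proof of Proposition 4.1.* Differentiating (7) and (8) in $y$ gives
$$
\partial_yA=\partial_tB+AB-BA,\qquad A(t,0)=\dot x(t).
$$
We construct a function $G$ on $\mathbb R\times[0,\infty)$, with scalar part $1$, such that $\partial_tG=GA$ and $\partial_yG=GB$. Suppose that these equations hold up to level $k-1$. Since $A$ and $B$ have no scalar part, we have at level $k$
$$
\partial_y(GA)-\partial_t(GB)=G\,(BA+\partial_yA-AB-\partial_tB)=0 .
$$
The level $k$ of the form $GA\,dt+GB\,dy$ is therefore closed, and we take a primitive of it as $G^k$.

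Now compute $G(s,0)^{-1}G(t,0)$ by solving the linear equation for $G$ along a path. The segment $I\times\{0\}$ gives $\mathbf I(x)_I$, and the other three sides of the square give $\mathcal J(F_I)$. This proves assertion 1.

For assertion 2, write $\lambda_n=|\lambda_n|e^{i\varphi_n}$. By induction, replacing $|\lambda_n|$ by $\lambda_n$ multiplies $c_y^k(\nu)$ by $e^{i\nu\cdot\varphi}$. We may thus assume that $\lambda_n\ge0$. Then $c^1_y$ is an odd function of $\nu$, because the $v_n$ are real. Suppose that $c^l_z$ is odd for all $l<k$ and all $z$. In (8), change $(\nu,\mu,\mu')$ into $(-\nu,-\mu,-\mu')$. The integral is unchanged and the factor in front of it changes sign. Hence $c^k_y$ is odd, and $c^k_y(0)=0$. ∎

*Proof of Lemma 4.2.* The case $k=1$ is clear. Let $k\ge2$. For $\nu=0$ both sides vanish, by Proposition 4.1. For $\nu\ne0$, split the integral in (8) according to $z\in(2^{-i-1},2^{-i}]$ with $i\ge j$. On such an interval $y-z\ge\tau_{ij}$, and the difference of the two signs is at most $2$ in absolute value.

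By the induction hypothesis and the triangle inequality,
$$
\big|c_z^{l,U'}(\mu)\otimes c_z^{k-l,U'}(\mu')-c_z^{l,U}(\mu)\otimes c_z^{k-l,U}(\mu')\big|
\le M_i^{l,U'}(\mu)M_i^{k-l,U'}(\mu')-M_i^{l,U}(\mu)M_i^{k-l,U}(\mu').
$$
Summing over $l$, $\mu$, $\mu'$ and $i$ gives the result. The last assertion is the case $U=\emptyset$. ∎

### B.2. Proof of Proposition 4.3

Adding independent points to the Poisson process can only increase the majorants. We may therefore assume that (12) is an equality.

*First step: moving the frequencies.* Let $(\xi'_n)$ satisfy $|\xi'_n-\xi_n|\le\Delta$ for all $n$. We mark with a prime the quantities built from $(\xi_n',w_n)$, the weights being unchanged. We claim that
$$
(M^k_j)'\le e^{k\Delta2^{-j-1}}M_j^k,\qquad (Q^k_i)'\le e^{k\Delta2^{-i-1}}Q_i^k. \tag{14}
$$
The first bound is clear for $k=1$. The first bound at the levels below $k$ implies the second at level $k$. The second implies the first at level $k$, because $|\omega'_\nu-\omega_\nu|\le k\Delta$ on $\mathcal N_k$ and $\tau_{ij}+2^{-i-1}\le2^{-j-1}$.

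*Second step: small divisors.* We prove that for $k\ge2$ and $i\ge j$,
$$
\mathbb E\,\big\|\mathbf 1_{\nu\ne0}\,e^{-\tau_{ij}|\omega_\nu|}Q_i^k\big\|_p^{q/k}\le C\,2^{-(i-j)\kappa q/(pk)}\ \mathbb E\,\|Q^k_i\|_p^{q/k}. \tag{15}
$$
This is trivial for $i\le j+1$. Let $i\ge j+2$, so that $\tau_{ij}\ge2^{-j-2}$.

Divide $(0,\infty)$ into the cells $(u2^i,(u+1)2^i]$, $u=0,1,\dots$. Given the Poisson process, draw each $\xi_n'$ independently in the cell of $\xi_n$, with density proportional to $f$. We write $\mathbb P'$ and $\mathbb E'$ for this resampling. It preserves the intensity (5), so the point process $(\xi_n',w_n)$ has the same law as $(\xi_n,w_n)$. The norm on the left of (15) does not depend on the labelling of the points. We may therefore compute its expectation with the primed quantities.

For every interval $D$,
$$
\mathbb P'(\xi'_n\in D)\le C\,(2^{-i}|D|)^\kappa .
$$
It is enough to check this when $|D|\le2^i$. On a cell with $u\ge1$, the density of $\xi'_n$ is at most $C2^{-i}$. On the first cell, it is a mixture of the densities $b\,2^{-ib}\xi^{b-1}$ with $b=\alpha(1-H)$ and $b=\alpha(1-H')$. Each of them gives $D$ a mass at most $C(2^{-i}|D|)^{\min(1,b)}$, and $\min(1,b)\ge\kappa$.

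If $\nu\ne0$, choose $n$ with $\nu_n\ne0$ and condition on the other frequencies. Since $|\nu_n|\ge1$, we get $\mathbb P'(|\omega'_\nu|\le z)\le C(2^{-i}z)^\kappa$ for all $z>0$. Hence
$$
\mathbb E'e^{-p\tau_{ij}|\omega'_\nu|}=\int_0^\infty e^{-z}\,\mathbb P'\Big(|\omega'_\nu|\le\frac z{p\tau_{ij}}\Big)dz\le C\,2^{-(i-j)\kappa}. \tag{16}
$$
By (14) with $\Delta=2^i$, we have $(Q^k_i)'\le e^{k/2}Q_i^k$, and the right-hand side does not depend on the resampling. Therefore
$$
\mathbb E'\sum_{\nu\ne0}e^{-p\tau_{ij}|\omega'_\nu|}(Q^k_i)'(\nu)^p\le C\,2^{-(i-j)\kappa}\,\|Q^k_i\|_p^p .
$$
Since $q/(pk)<1$, Jensen's inequality gives (15).

*Third step: induction on $k$.* The variable $\|M^1_j\|_p^p=2\sum_nw_n^pe^{-p2^{-j-1}\xi_n}$ has Laplace transform $u\mapsto\exp(-C\sigma_ju^{\alpha/p})$, where
$$
\sigma_j=\int_0^\infty f(\xi)e^{-\alpha2^{-j-1}\xi}\,d\xi\le C\,2^{j\alpha(1-H')}.
$$
It is a positive stable variable of index $\alpha/p<1$, so its moment of order $q/p$ equals $C\sigma_j^{q/\alpha}$. This proves (13) for $k=1$.

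Let $k\ge2$, and suppose that (13) holds at the lower levels. Since $q/k<\min(1,p)$, the functional $\|\cdot\|_p^{q/k}$ is subadditive. Lemma 2.2 and Hölder's inequality give
$$
\mathbb E\|Q_i^k\|_p^{q/k}\le C\sum_{l=1}^{k-1}\Big(\mathbb E\|M_i^l\|_p^{q/l}\Big)^{l/k}\Big(\mathbb E\|M_i^{k-l}\|_p^{q/(k-l)}\Big)^{(k-l)/k}\le C\,2^{i(2-kH')q/k}.
$$
Combining this with (10) and (15), we obtain
$$
\mathbb E\|M_j^k\|_p^{q/k}\le C\,2^{j(1-kH')q/k}\sum_{i\ge j}2^{-(i-j)(\kappa/p-1+kH')q/k}.
$$
The series converges by (11), because $k\ge2$. ∎

## Appendix C: Proofs of the main results

### C.1. Proof of Theorem 3.1

It is enough to treat fixed $K$ and $\eta$. By Remark 4.1, we can choose $q<\alpha<p\le2$ such that (11) holds with $H'=H$ and $\eta-\gamma>1/q$. Indeed, $1/q+\gamma$ tends to $\max(1,1/\alpha)$ as $p$ and $q$ tend to $\alpha$.

We apply Section 4.1 with $U=\{1,\dots,N\}$ and $\lambda_n=1$. The corresponding fields are denoted by $A_N$, $B_N$ and $F_{I,N}$. By Proposition 4.3, all the norms $\|M_j^k\|_p$ are almost surely finite.

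*First step: a maximal inequality.* Fix the environment, $k\le K$, $t\in\mathbb R$, $y\in(2^{-j-1},2^{-j}]$ and $r\ge4$. We show that $A^k_N(t,y)$ converges almost surely as $N\to\infty$, and that
$$
\Big\|\sup_N|A_N^k(t,y)|\Big\|_{(r)}\le C\,r^{k\gamma}\,\|M^k_j\|_p, \tag{17}
$$
with $C$ depending only on $k$ and $d$. The argument is of the type used by Móricz [18], and it applies unchanged to $B_N^k$.

The numbers $g_N=\|M_j^{k,\{1,\dots,N\}}\|_{\bar p}^{\bar p}$ increase from $g_0=0$ to a limit $g\le\|M_j^k\|_p^{\bar p}$. We apply Lemma 2.2 to each coordinate, together with Lemma 4.2 and the inequality $(a-b)^{\bar p}\le a^{\bar p}-b^{\bar p}$ for $a\ge b\ge0$. This gives, for $N\le N'$,
$$
\|A^k_{N'}(t,y)-A^k_N(t,y)\|_{(r)}\le C\,r^{k\gamma}(g_{N'}-g_N)^{1/\bar p}.
$$
Define $Z(g_N)=A_N^k(t,y)$ and interpolate linearly. Then $\|Z(u)-Z(u')\|_{(r)}\le3Cr^{k\gamma}|u-u'|^{1/\bar p}$. The largest increment of $Z$ between consecutive points of $2^{-n}g\mathbb Z\cap[0,g)$ therefore has $L^r$ norm at most
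$$
3Cr^{k\gamma}g^{1/\bar p}\,2^{n/r-n/\bar p}\le3Cr^{k\gamma}g^{1/\bar p}\,2^{-n/4}.
$$
Summing over $n$ proves (17). It also shows that $Z$ is almost surely uniformly continuous on $[0,g)$, which gives the convergence.

*Second step: the modulus of continuity.* Let $Y_{j,k}=\sum_{i\ge j}2^{-i}\|M_i^k\|_p$. By (13),
$$
\mathbb E\,Y_{j,k}^{q/k}\le C\,2^{-jHq}. \tag{18}
$$
Here we use subadditivity if $q/k\le1$, and Minkowski's inequality otherwise. For $I\in\mathcal D_j$, set
$$
L^k_I=\int_0^3\sup_N|F^k_{I,N}(u)|\,du .
$$
By (17) and Minkowski's inequality, for all $r\ge4$,
$$
\|L_I^k\|_{(r)}\le C_1r^{k\gamma}\,Y_{j,k}. \tag{19}
$$
Take $r=j+4$. By Markov's inequality, the probability that $L^k_I>4C_1(j+4)^{k\gamma}Y_{j,k}$ for some $I\in\mathcal D_j$ is at most $2^j4^{-j-4}$. By (18),
$$
\mathbb P\big(Y_{j,k}^{1/k}>2^{-jH}(1+j)^{\eta-\gamma}\big)\le C(1+j)^{-q(\eta-\gamma)}.
$$
Both bounds are summable in $j$. The Borel–Cantelli lemma, Proposition 4.1 and (9) give a finite random variable $R$ such that
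$$
\sup_N\mathsf N\big(\mathbf I(S_N)_I\big)\le R\,2^{-jH}(1+j)^\eta\qquad\text{for all }j\ge0,\ I\in\mathcal D_j .
$$
Assertion 1 now follows from Lemma 2.1.

*Third step: convergence.* Fix a dyadic interval $I$. By the first step and Fubini's theorem, almost surely $F_{I,N}(u)$ converges for almost every $u$. Since $L_I^k<\infty$ for all $k\le K$, the convergence holds in $L^1(0,3)$. Hence $\mathbf I(S_N)_I=\mathcal J(F_{I,N})$ converges almost surely. By assertion 1 and the second part of Lemma 2.1, the sequence $\mathbf I(S_N)$ is almost surely Cauchy for every $d_\beta$ with $\beta<H$. This proves assertion 2. ∎

### C.2. Proof of Theorem 3.2

Choose $H'\in(\beta,H)$ and $q<\alpha<p\le2$ such that (11) holds, and put $\delta=H-H'$. Let $P$ be the identity, one of the $P_\varepsilon$, or one of the $\Pi_J$. For $\Lambda\ge1$, let $S_N^\Lambda$ be the sum (4) restricted to the indices with $\xi_n\le\Lambda$.

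In the first two steps we prove the following claim. There are variables $Y_{j,k}$, depending only on $P$ and the environment, with the property below. For $I\in\mathcal D_j$, with $j\le J$ when $P=\Pi_J$, we can write $\mathbf I(PS_N)_I=\mathcal J(F)$ and $\mathbf I(PS_N^\Lambda)_I=\mathcal J(F_\Lambda)$, where for $r\ge2$
$$
\Big\|\,\|F^k\|_{L^1}+\Lambda^\delta\|F^k-F^k_\Lambda\|_{L^1}\Big\|_{(r)}\le C\,r^{k\gamma}Y_{j,k},\qquad
\mathbb E\,Y_{j,k}^{q/k}\le C\,2^{-jH'q}. \tag{20}
$$
The constants do not depend on $P$, $N$, $\Lambda$, $I$ or $r$.

*First step: the identity and the mollifiers.* Up to an additive constant, $PS_N$ is of the form (6), with $\lambda_n=1$ or $\lambda_n=\int e^{i\varepsilon\xi_nu}\rho(u)\,du$. Let $\widetilde M$ be the majorants built from the larger weights $w_n\max(1,\xi_n)^\delta$. The corresponding Poisson process satisfies (12), so $\widetilde M$ satisfies (13).

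Let $U'=\{1,\dots,N\}$ and $U=\{n\le N:\xi_n\le\Lambda\}$. Every monomial of $M_j^{k,U'}-M_j^{k,U}$ contains a weight $w_n$ with $\xi_n>\Lambda$. Hence
$$
M_j^{k,U'}\le\widetilde M_j^k,\qquad M_j^{k,U'}-M_j^{k,U}\le\Lambda^{-\delta}\widetilde M_j^k. \tag{21}
$$
Lemmas 2.2 and 4.2 and Minkowski's inequality now give (20), with $Y_{j,k}=\sum_{i\ge j}2^{-i}\|\widetilde M_i^k\|_p$.

*Second step: the interpolations.* Let $P=\Pi_J$, $\varpi=2\pi2^J$ and $\zeta_n=\operatorname{dist}(\xi_n,\varpi\mathbb Z)$. On the grid, $\cos(\xi_nt+\theta_n)=\cos(\zeta_nt\pm\theta_n)$, where the sign is determined by $\xi_n$. We absorb this sign into $\theta_n$, which does not change the conditional law of the phases.

Fix a smooth even probability density $\phi$ supported in $[-1/2,1/2]$. Iterated integrals between grid points are unchanged if each linear piece is traversed with speed profile $\phi$. We may thus replace $\Pi_Jx$ by the smooth path with derivative
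$$
\sum_{u\in\mathbb Z}\big[x((u+1)2^{-J})-x(u2^{-J})\big]\,2^J\phi\big(2^Jt-u-\tfrac12\big).
$$
For $x=S_N$ or $x=S_N^\Lambda$, the Poisson summation formula writes this derivative as
$$
\sum_\nu\sum_{h\in\mathbb Z}c_0^1(\nu,h)\,e^{i\nu\cdot\theta+i\omega_{\nu,h}t},\qquad\omega_{\nu,h}=\sum_n\nu_n\zeta_n+h\varpi .
$$
With $\hat\phi(z)=\int\phi(u)e^{-izu}du$, the nonzero coefficients are
$$
c_0^1(\pm\delta_n,h)=\pm i\,a_n2^J\sin(2^{-J-1}\zeta_n)\,(-1)^h\,\hat\phi\big(\pm2^{-J}\zeta_n+2\pi h\big)\,v_n,
$$
for the indices $n$ present in $x$. They are odd in the pair $(\nu,h)$ and rapidly decreasing in $h$.

We repeat Section 4 with $(\nu,h)$ in place of $\nu$, starting from $c_y^1=e^{-y|\omega_{\nu,h}|}c_0^1$. The recursion (8) preserves rapid decrease in $h$, so the fields $A$ and $B$ are smooth. The proof of Proposition 4.1 applies and gives $c^k_y(0,0)=0$. The remaining changes are as follows.

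(a) *Majorants.* We use only the scales $0\le j\le J$, and the last interval of heights is $(0,2^{-J}]$ instead of $(2^{-J-1},2^{-J}]$. In (10), the sum runs over $j\le i\le J$ and the indicator is that of $(\nu,h)\ne(0,0)$. At level one we take
$$
M_j^1(\pm\delta_n,h)=c_\phi\,a_n\zeta_n\,(1+|h|)^{-1-2/\alpha}\,e^{-2^{-j-1}\zeta_n}.
$$
We have $|\omega_{\pm\delta_n,h}|\ge\zeta_n$ and $2^{-J}\zeta_n\le\pi$. For a large constant $c_\phi$, this sequence therefore dominates $c^1_y$ on the corresponding interval of heights. Lemma 4.2 then holds with the same proof.

(b) *Norms.* We replace $\|c\|_p$ by $\|c\|_p^*=\|(1+|h|)\,c(\nu,h)\|_p$, the sum being over $\nu$ and $h$. We have
$$
\sum_h\|c(\cdot,h)\|_{\bar p}\le C\|c\|_p^*,
$$
directly for $p\le1$ and by Hölder's inequality for $1<p\le2$. So the first part of Lemma 2.2 still bounds the moments of $A$ and $B$. We also have $\|c*c'\|_p^*\le C\|c\|_p^*\|c'\|_p^*$. For $p\le1$ this holds because the weight $1+|h|$ is submultiplicative. For $p>1$ it follows from Lemma 2.2, the bound $1+|h+h'|\le(1+|h|)+(1+|h'|)$ and Young's inequality in $h$.

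(c) *The Poisson process.* We build $\widetilde M$ from the weights $\widetilde w_n=a_n\zeta_n\max(1,\xi_n)^\delta$ in place of $a_n\zeta_n$, so that (21) holds. The pairs $(\zeta_n,\widetilde w_n)$ form a Poisson process of the form (5), with
$$
f(\zeta)=\mathbf 1_{\zeta<\varpi/2}\ \zeta^\alpha\sum_\xi\psi(\xi)^\alpha\max(1,\xi)^{\alpha\delta}.
$$
The sum is over $\xi=\zeta$ and $\xi=u\varpi\pm\zeta$, $u\ge1$. Since $u\varpi\pm\zeta\ge u\zeta$, the function $f$ satisfies (12) with a constant independent of $J$.

(d) *Small divisors.* In the proof of Proposition 4.3 we resample the $\zeta_n$ and keep $\varpi$ fixed. The bounds (14) are unchanged. The bound (16) holds for $\nu\ne0$ and any $h$, with the same proof. For $\nu=0$ and $h\ne0$ it holds deterministically, because $|\omega_{0,h}|\ge\varpi\ge2^i$. In the case $k=1$, the only new factor is the finite constant $c_\phi^p\sum_h(1+|h|)^{-2p/\alpha}$.

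Thus (13) holds for $\|\widetilde M^k_j\|_p^*$ and $j\le J$, uniformly in $J$. This gives (20) with $Y_{j,k}=\sum_{i=j}^J2^{-i}\|\widetilde M^k_i\|_p^*$.

*Third step: passing to the limit.* Fix $\beta''\in(\beta,H')$. For $R\ge4$, (20) gives
$$
\mathbb P\big(\exists j:\ Y_{j,k}^{1/k}>R\,2^{-jH'}(1+j)^{2/q}\big)\le CR^{-q}.
$$
Taking $r=j+4$ in (20), the probability that $\|F^k\|_{L^1}>RC(j+4)^{k\gamma}Y_{j,k}$ for some $j$ and some $I\in\mathcal D_j$ is at most $\sum_j2^jR^{-j-4}$. If $P=\Pi_J$ and $j>J$, the path is linear on the interval $I'\in\mathcal D_J$ that contains $I$, so
$$
\mathsf N(\mathbf I(PS_N)_I)=2^{J-j}\,\mathsf N(\mathbf I(PS_N)_{I'}).
$$
Using (9), Lemma 2.1 and the local Lipschitz property of $\mathcal J$, we obtain two facts.

(i) The variables $[\mathbf I(PS_N)]_{\beta''}$ are bounded in probability, uniformly in $P$ and $N$.

(ii) For each $I\in\mathcal D_j$, the difference $\mathbf I(PS_N)_I-\mathbf I(PS_N^\Lambda)_I$ tends to $0$ in probability as $\Lambda\to\infty$. This is uniform in $N$ and $P$, with $J\ge j$ when $P=\Pi_J$.

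We now let $N\to\infty$. Since $\int_0^\Lambda(\xi\psi(\xi))^\alpha d\xi<\infty$, we have $\sum_{\xi_n\le\Lambda}w_n^2<\infty$ almost surely. Given the environment, the first two derivatives of $S_N^\Lambda$ therefore converge in mean square in $L^2_{\rm loc}$. Hence $S_N^\Lambda$ converges in probability, in $C^1$ on compact sets, to a $C^1$ path $X^\Lambda$. If $P$ is not the identity, $PS_N\to PX$ in Lipschitz norm on $[0,1]$. If $P$ is the identity, $\mathbf I(S_N)\to\mathbf X$ by Theorem 3.1.

So (i) holds for $\mathbf I(PX)$. By (ii), both $\mathbf I(PX)_I-\mathbf I(PX^\Lambda)_I$ and $\mathbf X_I-\mathbf I(X^\Lambda)_I$ tend to $0$ in probability as $\Lambda\to\infty$, the first uniformly in $P$. For fixed $\Lambda$, $PX^\Lambda\to X^\Lambda$ in Lipschitz norm as $\varepsilon\to0$ or $J\to\infty$. Hence $\mathbf I(PX)_I\to\mathbf X_I$ in probability for every dyadic $I$. Together with (i) and the second part of Lemma 2.1, this proves the theorem. ∎

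### C.3. Proof of Theorem 3.3

Let $\Phi(\xi)=\int_0^1X_2(t)e^{i\xi t}\,dt$.

*First step.* We prove that
$$
\sum_{n:\,v_n=e_1}w_n^2\,|\Phi(\xi_n)|^2=\infty\quad\text{almost surely.} \tag{22}
$$
The points $(\xi_n,w_n)$ with $v_n=e_1$ form a Poisson process independent of $X_2$. Its intensity is $1/d$ times (5), with $f(\xi)=\xi^{\alpha(1-H)-1}$. It is therefore enough to show that $\int f|\Phi|^\alpha\,d\xi=\infty$ almost surely.

Integrating the LePage series term by term shows that $\Re\Phi(\xi)$ is symmetric $\alpha$-stable, with scale $\sigma(\xi)$ given by
$$
\sigma(\xi)^\alpha=c\int_0^\infty\Big|\int_0^1(e^{izt}-1)\cos(\xi t)\,dt\Big|^\alpha z^{-1-\alpha H}\,dz .
$$
For $\xi\ge10$ and $z\in[\xi,\xi+1]$, the inner integral has modulus at least $\sin(1/2)-3/(2\xi)>1/4$. Hence $\sigma(\xi)^\alpha\ge c\,\xi^{-1-\alpha H}$, and
$$
\int_{10}^\infty f\sigma^\alpha\,d\xi\ge c\int_{10}^\infty\xi^{\alpha(1-2H)-2}\,d\xi=\infty,
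$$
because $H\le H_\alpha$ means that $\alpha(1-2H)\ge1$.

We conclude by Jeulin's argument [14]. Suppose that the event $E=\{\int f|\Phi|^\alpha d\xi\le R\}$ has positive probability for some $R$. The law of $|\Re\Phi(\xi)|/\sigma(\xi)$ does not depend on $\xi$ and has no atom at $0$. So there is $c_E>0$ such that $\mathbb E[\mathbf 1_E|\Phi(\xi)|^\alpha]\ge c_E\,\sigma(\xi)^\alpha$ for all $\xi\ge10$. Integrating against $f$ gives $R\ge c_E\int_{10}^\infty f\sigma^\alpha d\xi=\infty$, a contradiction. This proves (22).

*Second step.* Let $Z$ be the integral in the statement. For each of the three approximations, expanding $x_1$ gives
$$
Z=\sum_{n:\,v_n=e_1}w_n\,\Re\big(ie^{i\theta_n}\Phi_n\big),\qquad\Phi_n=\int_0^1\big(x_2(t)-x_2(0)\big)\,\chi_n(t)\,dt .
$$
If $x=S_N$, then $\chi_n(t)=\mathbf 1_{n\le N}\,e^{i\xi_nt}$. If $x=PX$ with $P=P_\varepsilon$ or $P=\Pi_J$, then $\chi_n$ is the derivative of the image under $P$ of $t\mapsto e^{i\xi_nt}/(i\xi_n)$. In all cases, $\Phi_n$ does not depend on the phases of the first component, and $\Phi_n\to\Phi(\xi_n)$ almost surely for each $n$.

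Let $b(z)=\mathbb Ee^{iz\cos\theta_1}$, which is the Bessel function of order $0$. It satisfies $|b(z)|\le e^{-c\min(1,z^2)}$. Integrating first over the phases of the first component, we get
$$
|\mathbb Ee^{iuZ}|\le\mathbb E\prod_{n:\,v_n=e_1}\big|b(uw_n|\Phi_n|)\big| .
$$
Keep finitely many factors, pass to the limit in the approximation, and then let the number of factors increase. By (22), this shows that $\mathbb Ee^{iuZ}\to0$ for every $u\ne0$. Finally, for every $R>0$,
$$
\mathbb P(|Z|\le R)\le CR\int_{-1/R}^{1/R}|\mathbb Ee^{iuZ}|\,du\longrightarrow0 .
$$
The proof is complete. ∎

## References

[1] Ayache, A. and Boutard, G. (2017). Stationary increments harmonizable stable fields: upper estimates on path behaviour. *J. Theoret. Probab.* **30** 1369–1423.

[2] Ayache, A. and Xiao, Y. (2023). An optimal uniform modulus of continuity for harmonizable fractional stable motion. arXiv:2310.04518.

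[3] Biermé, H. and Lacaux, C. (2015). Modulus of continuity of some conditionally sub-Gaussian fields, application to stable random fields. *Bernoulli* **21** 1719–1759.

[4] Cambanis, S. and Maejima, M. (1989). Two classes of self-similar stable processes with stationary increments. *Stochastic Process. Appl.* **32** 305–329.

[5] Cellarosi, F. and Selk, Z. (2023). Rough paths above Weierstrass functions. arXiv:2304.11646.

[6] Charalambous, N. and Gross, L. (2013). The Yang–Mills heat semigroup on three-manifolds with boundary. *Comm. Math. Phys.* **317** 727–785.

[7] Chevyrev, I. and Ferrucci, E. (2026). Locality of rough path lifts. arXiv:2606.21049.

[8] Coutin, L. and Qian, Z. (2002). Stochastic analysis, rough path analysis and fractional Brownian motions. *Probab. Theory Related Fields* **122** 108–140.

[9] Friz, P.K., Gess, B., Gulisashvili, A. and Riedel, S. (2016). The Jain–Monrad criterion for rough paths and applications to random Fourier series and non-Markovian Hörmander theory. *Ann. Probab.* **44** 684–738.

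[10] Friz, P.K. and Victoir, N.B. (2010). *Multidimensional Stochastic Processes as Rough Paths*. Cambridge Univ. Press.

[11] Gassiat, P. and Klose, T. (2023). Gaussian rough paths lifts via complementary Young regularity. arXiv:2311.04312.

[12] Hairer, M. (2024). Renormalisation in the presence of variance blowup. arXiv:2401.10868.

[13] Han, Z. (2026). Rough paths below the Young threshold: an exact scale calculus and the locality phase transition at one quarter. arXiv:2609.05974.

[14] Jeulin, T. (1982). Sur la convergence absolue de certaines intégrales. In *Séminaire de Probabilités XVI*. Lecture Notes in Math. **920** 248–256. Springer.

[15] Kôno, N. and Maejima, M. (1991). Hölder continuity of sample paths of some self-similar stable processes. *Tokyo J. Math.* **14** 93–100.

[16] Lyons, T.J. (1998). Differential equations driven by rough signals. *Rev. Mat. Iberoam.* **14** 215–310.

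[17] Lyons, T. and Victoir, N. (2007). An extension theorem to rough paths. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **24** 835–847.

[18] Móricz, F. (1976). Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* **35** 299–314.

[19] Nualart, D. and Tindel, S. (2011). A construction of the rough path above fractional Brownian motion using Volterra's representation. *Ann. Probab.* **39** 1061–1096.

[20] Samorodnitsky, G. and Taqqu, M.S. (1994). *Stable Non-Gaussian Random Processes*. Chapman & Hall.

[21] Sevryuk, M.B. (1986). *Reversible Systems*. Lecture Notes in Math. **1211**. Springer.

[22] Unterberger, J. (2009). Stochastic calculus for fractional Brownian motion with Hurst exponent $H>1/4$: a rough path method by analytic extension. *Ann. Probab.* **37** 565–614.

[23] Unterberger, J. (2010). Hölder-continuous rough paths by Fourier normal ordering. *Comm. Math. Phys.* **298** 1–36.

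[24] Wegner, F. (1981). Bounds on the density of states in disordered systems. *Z. Phys. B* **44** 9–15.

[25] Weissler, F.B. (1980). Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. *J. Funct. Anal.* **37** 218–234.
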